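\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{A Short Proof of the Poisson Hypothesis\\ for Open Networks at Low Load}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider open queueing networks of the mean-field type with weak stationary
inflows. Rybko, Shlosman and Vladimirov proved that the limiting Non-Linear
Markov Process converges to its unique equilibrium. We derive their theorem
from one differential inequality: the $\ell^1$ distance to the equilibrium,
weighted by the expected number of remaining services, decreases along every
trajectory of finite mean length. The argument needs neither a coupling nor a
preliminary relaxation to low occupancy. It gives an explicit bound on the
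admissible load, and it extends to arbitrary initial states.
\end{abstract}

\section{Introduction and results}

This paper gives a short proof that an open mean-field network at low load
forgets its initial state.

The question comes from the Poisson Hypothesis of Kleinrock \cite{K}. For a
large network in which every node is fed by many others, the hypothesis
predicts that the inflows to the nodes are nearly Poissonian, and that their
rates settle to constants. For mean-field networks the Poisson character of the
inflows appears in the infinite volume limit, which is a Non-Linear Markov
Process (NLMP). It then remains to decide whether this process converges to an
equilibrium.

Convergence was proved for some simple networks in \cite{RS1}, and examples
where it fails are given in \cite{RS2,RSV1}. Closed networks at low load are
treated in \cite{RSV2}. For open networks, Rybko, Shlosman and Vladimirov
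\cite[Theorem 5]{RSV} proved convergence when the external inflows are small
and the initial queue length has finite mean. Theirs is the only proof known to
us. It has two stages. First, stochastic domination and a splitting of the
process show that the fraction of non-empty queues eventually becomes small and
stays small. Then two copies of the NLMP are coupled, pairs of queues are
coloured white or red, and the red mass is shown to vanish.

We replace both stages by a single computation. Let $\mu_t$ be the state of the
NLMP, $\pi$ its equilibrium, and $L(x)$ the expected number of services still
due to the customers of a queue $x$. We show that
\[
\Phi(t)=\sum_x L(x)\,|\mu_t(x)-\pi(x)|
\]
decreases at a rate at least proportional to the total variation distance
between $\mu_t$ and $\pi$. This holds from time zero, however congested $\mu_0$
is. The reason is that the quadratic term of the equation can be estimated so
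that only the load of $\pi$, and never that of $\mu_t$, has to be small.

The weight $L$ comes from \cite{RSV}, and $\Phi$ plays the role that the number
of remaining services of red customers plays there. The last step, that an
integrable Lipschitz function tends to zero, is also used there. Weighted
$\ell^1$ distances are a familiar tool. They appear in the work of Hairer and
Mattingly \cite{HM} on Markov chains, of Mitzenmacher \cite{M} on load
balancing, and of Fournier and Mischler \cite{FM} on coagulation equations.
Butkovsky \cite{Bu} applies them to small non-linear perturbations of Markov
processes, and an exponentially weighted norm is used in \cite{RSV2}. In our
problem the non-linearity is not uniformly small, since the internal flows can
be large however weak the external ones are.

Sections \ref{basic} and \ref{nlmp} recall the model, and Section \ref{low}
identifies the equilibrium. The main theorem is stated and proved in Section
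\ref{main}. Section \ref{inf}, which is not needed for that theorem, removes
the assumption of finite mean. This extension is sketched in
\cite[Section 7]{RSV}, and we prove it in full by a different argument.

\section{Basic network}\label{basic}

\subsection{Queues and events}

The model is that of \cite{RSV}. The customers of the basic network $G$ belong
to a finite set $J$ of classes, and the class includes the location of the
customer. A configuration, or queue, is a finite word $x=(x_1,\dots,x_{|x|})$
over $J$. The set of all such words, including the empty word $\varnothing$, is
denoted by $X$.

An \emph{arrival} of class $j$ appends the letter $j$ to $x$ and produces
$x\oplus j$. A \emph{service} at position $r$ deletes the $r$-th letter and
produces $x\ominus r$; it has rate $\gamma(x,r)\geq0$. The service discipline
is arbitrary, subject to the rate condition of \cite{RSV}: the total rate
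$\gamma(x)=\sum_r\gamma(x,r)$ satisfies
\[
0<\gamma_-\leq\gamma(x)\leq\gamma_+<\infty,\qquad x\neq\varnothing .
\]

\subsection{Routing}

Customers of class $j$ enter from outside at a constant rate $\lambda_j\geq0$.
After its service, a customer of class $i$ takes class $j$ with probability
$p_{ij}$, and leaves with probability $1-\sum_jp_{ij}$. The network is open,
that is, $P=(p_{ij})$ has spectral radius less than one. The expected numbers
of remaining services, $h_i=\sum_{n\geq0}\sum_j(P^n)_{ij}$, are therefore
finite, and
\begin{equation}
\sum_j p_{ij}h_j=h_i-1,\qquad 1\leq h_i\leq H:=\max_j h_j. \label{h}
\end{equation}
For a queue $x$ and a probability measure $\mu$ on $X$, put
\[
L(x)=\sum_{r=1}^{|x|}h_{x_r},\qquad L(\mu)=\sum_xL(x)\mu(x).
\]
The measure $\mu$ has \emph{finite weight} if $\sum_x|x|\mu(x)<\infty$. Since
$|x|\leq L(x)\leq H|x|$, this is the same as $L(\mu)<\infty$. We write
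$\Vert\nu\Vert=\sum_x|\nu(x)|$ for signed measures on $X$, and
$|w|=\sum_j|w_j|$ for row vectors indexed by $J$.

\section{Non-linear Markov process}\label{nlmp}

The mean-field network consists of $M$ copies of $G$, with every rerouted
customer sent to a uniformly chosen copy. The NLMP describes one copy in the
limit $M\to\infty$. We need only its equations.

For a vector $w\geq0$, let $Q_w$ be the generator of the Markov chain on $X$
with arrival rates $w_j$ and service rates $\gamma(x,r)$:
\[
\mu Q_w=\sum_x\mu(x)\Big[\sum_jw_j(\delta_{x\oplus j}-\delta_x)
+\sum_{r}\gamma(x,r)(\delta_{x\ominus r}-\delta_x)\Big].
\]
The outflow and inflow rates in a state $\mu$ are
\[
u_i(\mu)=\sum_x\mu(x)\sum_{r:\,x_r=i}\gamma(x,r),\qquad
v_j(\mu)=\lambda_j+\sum_iu_i(\mu)p_{ij},
\]
and the state of the NLMP evolves by
\begin{equation}
\dot\mu_t=\mu_tQ_{v(\mu_t)}. \label{ode}
\end{equation}
For existence and uniqueness of solutions see \cite[Section 4.1]{RSV} and
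\cite{BRS}. Our arguments apply to any solution in probability measures.

Such a solution is the law of the time-inhomogeneous chain with generators
$Q_{v(\mu_t)}$. The total jump rate of this chain is at most
$\Gamma=|\lambda|+2\gamma_+$, and a jump changes $L$ by at most $H$. Hence
\begin{equation}
\Vert\mu_t-\mu_s\Vert\leq2\Gamma|t-s|,\qquad
L(\mu_t)\leq L(\mu_0)+H\Gamma t. \label{crude}
\end{equation}

\section{Stationary state at low inflow}\label{low}

Let $v^*=\lambda\sum_{n\geq0}P^n$ be the unique solution of the traffic
equation $v^*=\lambda+v^*P$. We measure the load by
\[
\varkappa=\frac{|v^*|}{\gamma_-}=\frac1{\gamma_-}\sum_j\lambda_jh_j .
\]
We use Foster's criterion in the following form (see \cite[Chapter 5]{Br}). A
countable Markov chain with bounded rates has exactly one stationary
distribution if some non-negative function with bounded jumps has drift at most
a negative constant at all states but one.

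\begin{lemma}\label{eq}
If $\varkappa<1$, then (\ref{ode}) has exactly one equilibrium
$\pi=\mu^\lambda$. It satisfies $v(\pi)=v^*$ and
\[
\pi\{|x|\geq k\}\leq\varkappa^k,\qquad
L(\pi)\leq\frac{H\varkappa}{1-\varkappa}.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be a probability measure with $\mu Q_w=0$. Then the flux out of any
set equals the flux into it. Apply this to the set of words with at most $k$
letters $j$, and sum over $k\geq0$. The result is $w_j=u_j(\mu)$. Thus
$v(\mu)=\lambda+wP$, which equals $w$ if and only if $w=v^*$. So the equilibria
of (\ref{ode}) are exactly the stationary distributions of $Q_{v^*}$.

Under $Q_{v^*}$ the length $|x|$ has drift at most $|v^*|-\gamma_-<0$ outside
$\varnothing$, so there is exactly one such distribution $\pi$. The flux
balance for the set $\{|x|\leq k\}$ gives
$\gamma_-\pi\{|x|=k+1\}\leq|v^*|\,\pi\{|x|=k\}$. Therefore
$\pi\{|x|\geq k+1\}\leq\varkappa\,\pi\{|x|\geq k\}$, and both bounds follow.
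\end{proof}

\section{Ergodicity of the NLMP with low inflow}\label{main}

\subsection{The main Theorem}

\begin{theorem}\label{T}
Suppose that
\begin{equation}
H\varkappa\leq1/5. \label{load}
\end{equation}
Then the NLMP has a unique equilibrium $\pi=\mu^\lambda$, and
$\Vert\mu_t-\pi\Vert\to0$ as $t\to\infty$ for every finite-weight initial
measure $\mu_0$.
\end{theorem}

Condition (\ref{load}) holds whenever all $\lambda_j$ are less than
$\varepsilon=\gamma_-/(5H\sum_jh_j)$, and convergence in norm implies
$\mu_t(x)\to\mu^\lambda(x)$ for every $x$. So Theorem \ref{T} contains
\cite[Theorem 5]{RSV}.

From now on we assume (\ref{load}). Then $\varkappa\leq1/5$, and Lemma \ref{eq}
gives $L(\pi)\leq1/4$.

\subsection{The Lyapunov function}

Put $\nu_t=\mu_t-\pi$, $\Phi(t)=\sum_xL(x)|\nu_t(x)|$ and $c=\gamma_-/20$.

\begin{lemma}\label{key}
If $\mu_0$ has finite weight, then $\Phi$ is locally absolutely continuous, and
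$\dot\Phi(t)\leq-c\Vert\nu_t\Vert$ for almost all $t$.
\end{lemma}

\begin{proof}
We drop the index $t$. Let $e$ run over all events, that is, over the arrivals
$(x,j)$ and the services $(x,r)$. Write $x$ and $y$ for the queues before and
after $e$. Let $F_e$ be the flux through $e$ in the state $\mu$ minus the flux
in the state $\pi$. Since $\pi$ is an equilibrium,
$\dot\nu=\sum_eF_e(\delta_y-\delta_x)$. Let $\sigma(x)$ be the sign of
$\nu(x)$, so that $\frac d{dt}|\nu(x)|=\sigma(x)\dot\nu(x)$ almost everywhere.
Then
\begin{align}
\dot\Phi&=\sum_eF_e\big[\sigma(y)L(y)-\sigma(x)L(x)\big]\nonumber\\
&\leq\sum_e|F_e|\big[L(y)-L(x)\big]
+\sum_e\big[|F_e|-\sigma(x)F_e\big]L(x). \label{split}
\end{align}
By (\ref{crude}), the sum $\sum_e|F_e|(L(x)+L(y))$ is bounded on bounded time
intervals. Fubini's theorem therefore justifies the termwise differentiation
and gives the absolute continuity of $\Phi$.

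\emph{Services.} For $e=(x,r)$ we have $F_e=\nu(x)\gamma(x,r)$ and
$L(y)-L(x)=-h_{x_r}$. As $|F_e|=\sigma(x)F_e$, the services contribute to
(\ref{split}) exactly
\begin{equation}
-\sum_ih_ib_i,\qquad\text{where}\quad
b_i=\sum_x|\nu(x)|\sum_{r:\,x_r=i}\gamma(x,r). \label{serv}
\end{equation}

\emph{Arrivals.} Put $d_j=v_j(\mu)-v_j^*=v_j(\mu)-v_j(\pi)$. Then
$|d_j|\leq\sum_ib_ip_{ij}$, so by (\ref{h})
\[
\sum_jh_j|d_j|\leq\sum_i(h_i-1)b_i,\qquad |d|\leq|b|.
\]
For $e=(x,j)$ we have $L(y)-L(x)=h_j$, and we write
$F_e=\mu(x)v_j(\mu)-\pi(x)v_j^*$ in two ways:
\[
F_e=\mu(x)d_j+\nu(x)v_j^*=\nu(x)v_j(\mu)+\pi(x)d_j .
\]
The first expression gives $\sum_x|F_{(x,j)}|\leq|d_j|+v_j^*\Vert\nu\Vert$. In
the second, the term $\nu(x)v_j(\mu)$ is zero or has sign $\sigma(x)$, so
$|F_e|-\sigma(x)F_e\leq2\pi(x)|d_j|$. Hence the arrivals contribute to
(\ref{split}) at most
\begin{equation}
\sum_i(h_i-1)b_i+H|v^*|\,\Vert\nu\Vert+2L(\pi)|b|. \label{arr}
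\end{equation}

Adding (\ref{serv}) and (\ref{arr}), we get
\[
\dot\Phi\leq-\big(1-2L(\pi)\big)|b|+H\varkappa\gamma_-\Vert\nu\Vert
\leq-\tfrac12|b|+\tfrac15\gamma_-\Vert\nu\Vert .
\]
Finally, $\nu$ has total mass zero, so
\begin{equation}
\sum_{x\neq\varnothing}|\nu(x)|\geq\tfrac12\Vert\nu\Vert. \label{half}
\end{equation}
Thus $|b|=\sum_x\gamma(x)|\nu(x)|\geq\frac12\gamma_-\Vert\nu\Vert$, and
$\dot\Phi\leq-(\frac14-\frac15)\gamma_-\Vert\nu\Vert$.
\end{proof}

\subsection{Proof of stability}

\begin{proof}[Proof of Theorem \ref{T}]
The equilibrium is given by Lemma \ref{eq}. Since $\Phi\geq0$, Lemma \ref{key}
yields
\[
c\int_0^\infty\Vert\mu_t-\pi\Vert\,dt\leq\Phi(0)\leq L(\mu_0)+L(\pi)<\infty .
\]
The integrand is Lipschitz by (\ref{crude}), so it tends to zero.
\end{proof}

\section{Infinite expected initial length}\label{inf}

\begin{theorem}\label{T2}
Under (\ref{load}), $\Vert\mu_t-\pi\Vert\to0$ for every initial probability
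measure $\mu_0$.
\end{theorem}

Since $\Phi$ may now be infinite, we cap the weight. For an affine function
$a(t)\geq0$ on a bounded time interval, put
\[
\Phi_a(t)=\sum_x\min\{L(x),a(t)\}\,|\nu_t(x)|,\qquad K=H\gamma_+ .
\]

\begin{lemma}\label{cap}
For every $\mu_0$ the function $\Phi_a$ is absolutely continuous, and almost
everywhere
\[
\dot\Phi_a\leq-c\Vert\nu_t\Vert+(K+\dot a)\sum_{x:\,L(x)>a(t)}|\nu_t(x)| .
\]
\end{lemma}

\begin{proof}
Repeat the proof of Lemma \ref{key} with $V=\min\{L,a\}$ in place of $L$. All
sums converge because $V$ is bounded. The dependence of $V$ on time adds
$\dot a\sum_{L(x)>a}|\nu(x)|$ to (\ref{split}).

For an arrival, $V(y)-V(x)\leq h_j$ and $V(x)\leq L(x)$, so the bound
(\ref{arr}) still holds. A service in a queue with $L(x)\leq a$ contributes the
same amount as before. For a service in a queue with $L(x)>a$, we use
$V(y)-V(x)\leq0\leq-h_{x_r}+H$. Such a queue therefore adds at most
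$H\gamma(x)|\nu(x)|\leq K|\nu(x)|$ to (\ref{serv}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We show that $\mu_t$ comes close to $\pi$, and then that it stays close.

First apply Lemma \ref{cap} on $[0,T]$ with $a(t)=K(T-t)$, so that
$K+\dot a=0$. By dominated convergence,
\[
\frac cT\int_0^T\Vert\nu_t\Vert\,dt
\leq\sum_x\min\{L(x)/T,K\}\,|\nu_0(x)|\longrightarrow0
\quad\text{as }T\to\infty .
\]
Hence $\liminf_{t\to\infty}\Vert\nu_t\Vert=0$.

Next fix $0<\eta\leq\gamma_-/(4\gamma_+)$, and suppose that
$\Vert\nu_\tau\Vert\leq\eta$ for all $\tau\in[s,t]$. On this interval
$|v(\mu_\tau)|\leq|v^*|+\gamma_+\eta\leq\gamma_-/2$. Start the chain with
generators $Q_{v(\mu_\tau)}$ at time $s$ from $\pi$ instead of $\mu_s$, and
call its law $\pi_\tau$. Markov kernels do not increase the norm, so
$\Vert\mu_\tau-\pi_\tau\Vert\leq\Vert\nu_s\Vert$.

Compare the length of this chain with the stationary $M/M/1$ queue with arrival
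rate $\gamma_-/2$ and service rate $\gamma_-$. By Lemma \ref{eq}, the chain can
be started no longer than that queue. Whenever the two lengths are equal, let
each arrival to the chain be an arrival to the $M/M/1$ queue, and each service
in the $M/M/1$ queue be a service in the chain. The bounds on the rates allow
this, and it preserves the order of the lengths. Thus $\pi_\tau\{|x|>k\}$, like
$\pi\{|x|>k\}$, is at most $2^{-k-1}$. Since $L(x)\leq H|x|$, for every integer
$k\geq1$ we get
\[
\sum_{x:\,L(x)>Hk}|\nu_\tau(x)|\leq\mu_\tau\{|x|>k\}+\pi\{|x|>k\}
\leq\Vert\nu_s\Vert+2^{-k}.
\]

Now apply Lemma \ref{cap} with the constant cap $a=Hk$. By (\ref{half}) we have
$\frac12\Vert\nu\Vert\leq\Phi_a\leq a\Vert\nu\Vert$, so on $[s,t]$
\[
\dot\Phi_a\leq-\frac ca\,\Phi_a+K\big(\Vert\nu_s\Vert+2^{-k}\big).
\]
Integrating gives
$\Phi_a(t)\leq a\Vert\nu_s\Vert+\frac{aK}{c}(\Vert\nu_s\Vert+2^{-k})$, and
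hence
\begin{equation}
\Vert\nu_t\Vert\leq Ck\big(\Vert\nu_s\Vert+2^{-k}\big),\qquad C=2H(1+K/c).
\label{stay}
\end{equation}

Choose $k$ with $Ck2^{-k}<\eta/2$. Then use the first step to choose $s$ with
$Ck\Vert\nu_s\Vert<\eta/2$; in particular $\Vert\nu_s\Vert<\eta$. If there were
a first time $t>s$ with $\Vert\nu_t\Vert=\eta$, then (\ref{stay}) would give
$\Vert\nu_t\Vert<\eta$, a contradiction. So $\Vert\nu_t\Vert<\eta$ for all
$t\geq s$. As $\eta$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BRS} F. Baccelli, A. Rybko, S. Shlosman, \emph{Queuing networks with
varying topology -- a mean-field approach}, arXiv:1311.3898.

\bibitem{Br} P. Br\'emaud, \emph{Markov Chains: Gibbs Fields, Monte Carlo
Simulation, and Queues}, Springer, 1999.

\bibitem{Bu} O. Butkovsky, \emph{On ergodic properties of nonlinear Markov
chains and stochastic McKean--Vlasov equations}, arXiv:1311.6367.

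\bibitem{FM} N. Fournier, S. Mischler, \emph{Exponential trend to equilibrium
for discrete coagulation equations with strong fragmentation and without a
balance condition}, Proc. R. Soc. Lond. A \textbf{460} (2004), 2477--2486.

\bibitem{HM} M. Hairer, J. C. Mattingly, \emph{Yet another look at Harris'
ergodic theorem for Markov chains}, arXiv:0810.2777.

\bibitem{K} L. Kleinrock, \emph{Communication Nets: Stochastic Message Flow and
Delay}, McGraw-Hill, 1964.

\bibitem{M} M. Mitzenmacher, \emph{The power of two choices in randomized load
balancing}, IEEE Trans. Parallel Distrib. Syst. \textbf{12} (2001), 1094--1104.

\bibitem{RS1} A. Rybko, S. Shlosman, \emph{Poisson hypothesis for information
networks. I, II}, Mosc. Math. J. \textbf{5} (2005), 679--704, 927--959.

\bibitem{RS2} A. Rybko, S. Shlosman, \emph{Phase transitions in the queuing
networks and the violation of the Poisson hypothesis}, Mosc. Math. J.
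\textbf{8} (2008), 159--180.

\bibitem{RSV1} A. Rybko, S. Shlosman, A. Vladimirov, \emph{Spontaneous
resonances and the coherent states of the queuing networks}, arXiv:0708.3073.

\bibitem{RSV2} A. Rybko, S. Shlosman, A. Vladimirov, \emph{Absence of breakdown
of the Poisson hypothesis I. Closed networks at low load}, arXiv:0811.3577.

\bibitem{RSV} A. Rybko, S. Shlosman, A. Vladimirov, \emph{Poisson hypothesis
for open networks at low load}, Mosc. Math. J. \textbf{17} (2017), 145--160;
arXiv:1408.7034. Section and theorem numbers refer to the arXiv version.

\end{thebibliography}

\end{document}
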